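\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Lo}{\Lambda_0}

\begin{document}

\title[The basic $t$-string function]{A short proof of the product formula for the
basic $t$-string function of twisted affine Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharma and Viswanath expressed the $t$-string function of the basic representation
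of a twisted affine Kac-Moody algebra as an infinite product over generalized
exponents. Their proof rests on constant term identities of Cherednik and Macdonald.
We derive the formula directly from the Weyl-Kac character formula, using one
antisymmetrization over the finite Weyl group and a bound on degrees in $t$. The same
argument serves for all twisted types, including $A_{2l}^{(2)}$, and for the untwisted
simply-laced types.
\end{abstract}
\maketitle

Let $\g$ be a complex affine Kac-Moody algebra, with positive roots $\Delta_+$, null
root $\delta$, Weyl vector $\rho$, Weyl group $W$ and sign character $\epsilon$.
Throughout, a product over roots has $\mult\alpha$ factors for the root $\alpha$, and
$q:=e^{-\delta}$. Put
\[
D(t):=\prod_{\alpha\in\Delta_+}(1-te^{-\alpha}),
\]
and let $\mathcal{P}(\gamma;t)\in\Z[t]$ be the coefficient of $e^{-\gamma}$ in
$1/D(t)$. Lusztig's $t$-analog of the multiplicity of $\mu$ in the integrable highest
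weight module $L(\lambda)$ is the polynomial
\[
K_{\lambda\mu}(t):=\sum_{w\in W}\epsilon(w)\,
\mathcal{P}\bigl(w(\lambda+\rho)-(\mu+\rho);\,t\bigr).
\]
This note concerns the basic representation $L(\Lo)$ and its \emph{$t$-string function}
\[
a(t,q):=\sum_{n\geq0}K_{\Lo,\,\Lo-n\delta}(t)\,q^n\ \in\ \Z[t][[q]].
\]
For $\g$ twisted or untwisted simply-laced, the ordinary string function $a(1,q)$ is
known to be $\prod_{n\geq1}(1-q^n)^{-\mult n\delta}$ \cite{KP,Kac}. The first
$t$-deformation of this product is due to Viswanath.

\begin{theorem}[\cite{Vis}]\label{ade}
If $\g$ has type $A_l^{(1)}$, $D_l^{(1)}$ or $E_l^{(1)}$, and $p_1,\dots,p_l$ are the
exponents of the corresponding finite root system, then
$a(t,q)=\prod_{n\geq1}\prod_{i=1}^l(1-t^{p_i+1}q^n)^{-1}$.
\end{theorem}

Sharma and Viswanath \cite{SV} extended this to the twisted algebras; their result is
Theorem \ref{main} below. Both papers convert the problem into the evaluation of a
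constant term, and then quote that evaluation. Outside type $A_{2l}^{(2)}$ it is
Cherednik's difference Macdonald-Mehta identity \cite{Ch}, which he proved with double
affine Hecke algebras and shift operators. In type $A_{2l}^{(2)}$ it is a limit of the
five-parameter constant term identity for $(C_l^\vee,C_l)$ \cite[(5.8.20)]{Mac3}. There
are other approaches to Cherednik's identity, through quantum groups in type $A$
\cite{EK} and through Baker-Akhiezer functions \cite{CE}. Related constant terms have
been obtained from Lie algebra cohomology \cite{FGT,Sl}, and the product in Theorem
\ref{ade} has an interpretation in terms of $\mathcal{W}$-algebras \cite{GSV}.

Our purpose is to prove Theorem \ref{main} without any of this machinery. We use only
the Weyl-Kac formula, the description of the affine roots and Weyl group, and the
representation theory of $\mathfrak{sl}_2$. Let $F$ be the reciprocal of the claimed
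product. Then $F\,a(t,q)$ visibly contains no negative power of $t$. We write the
Weyl-Kac numerator, up to an explicit factor, as a sum over the \emph{finite} Weyl group,
and read off from this sum that $F\,a(t,q)$ contains no positive power of $t$ either. So
it equals its value at $t=0$, which is $1$.

Several ingredients are borrowed. Expanding an anti-invariant series in alternating sums
is the classical argument of \cite{Mac1} and \cite[Chap.~10]{Kac}. The fact that at level
one only one such sum occurs is also behind the work on level one affine Hall-Littlewood
functions \cite{Vis,CM}, where one symmetrizes over all of $W$. The specialization that
kills every term of our sum but one is Macdonald's device for computing Poincar\'e
polynomials \cite{Mac2}. Proposition \ref{identity} is a theta function analog of his
identity, and we claim no priority for it as such; compare the shifted theta functions in
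Stokman's $c$-function expansion \cite{St}. The last step is the usual uniqueness argument
for a Wiener-Hopf factorization. What we have not seen elsewhere is the use of such an
identity, together with a degree bound, to evaluate $a(t,q)$.

In \S\ref{statement} we fix notation, state the theorem, and note that it returns the
constant term identities from which it was first deduced. The proof occupies
\S\ref{proof}.

\section{The main theorem}\label{statement}

\subsection{Preliminaries}
From now on $\g$ has type $X_N^{(r)}$, where $X_N$ is of type $A$, $D$ or $E$ and
$r\in\{1,2,3\}$. This covers all twisted algebras and those of Theorem \ref{ade}. Let $\m$
be the simple Lie algebra of type $X_N$, and let $\m_n$ $(n\in\Z)$ be the
$\exp(2\pi in/r)$-eigenspace of a diagram automorphism of $\m$ of order $r$. Then $\m_0$ is
a simple Lie algebra, each $\m_n$ is an irreducible $\m_0$-module, and
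\cite[Chaps.~7, 8]{Kac}
\[
\g=\bigoplus_{n\in\Z}(z^n\otimes\m_n)\oplus\C K\oplus\C d,
\qquad \h=\h_0\oplus\C K\oplus\C d .
\]
Here $\h_0$ and $\h$ are Cartan subalgebras of $\m_0$ and $\g$, and $K$ is the canonical
central element. Let $R$, $R_+$, $Q_0$, $W_0$ be the roots, positive roots, root lattice
and Weyl group of $\m_0$. We extend elements of $\h_0^*$ by zero on $K$ and $d$. We have
$\delta(d)=1$ and $\Lo(K)=1$, and we normalize $\Lo$ by $\Lo(d)=0$. Let $(\cdot\,,\cdot)$
be the normalized invariant form of $\g$. We need the following standard facts.

\begin{proposition}[{\cite[Chaps.~6--8]{Kac}}]\label{facts}\
\begin{enumerate}
\item The root lattice of $\g$ is $Q=Q_0\oplus\Z\delta$. The positive roots are the elements
of $R_+$ and the $\beta+n\delta$ with $n\geq1$ and $\beta$ a weight of $\m_n$. The
multiplicity of the latter is that of $\beta$ in $\m_n$.
\item The imaginary roots are the nonzero multiples of $\delta$ in $Q$. The real roots are
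indexed without repetition by $(\beta,k)\in R\times\Z$: the root $\alpha_{\beta,k}$ is
$\beta+\frac12k|\beta|^2\delta$, except that it is twice this vector when $|\beta|^2=1$ and
$k$ is odd.
\item $W=W_0\ltimes\{\tau_\eta:\eta\in Q_0\}$, where
\[
\tau_\eta(\lambda)=\lambda+\lambda(K)\,\eta
-\bigl((\lambda,\eta)+\tfrac12|\eta|^2\lambda(K)\bigr)\delta .
\]
In particular $\tau_\eta\alpha_{\beta,k}=\alpha_{\beta,\,k-\eta(\beta^\vee)}$.
\item $\Lo(\beta^\vee)\in\{0,1\}$ for all $\beta\in R_+$.
\end{enumerate}
\end{proposition}

Outside type $A_{2l}^{(2)}$, one has $|\beta|^2\in\{2,2r\}$ for $\beta\in R$, and $\Lo$
vanishes on $\h_0$. In type $A_{2l}^{(2)}$, the algebra $\m_0$ is obtained by deleting the
node $l$ rather than the node $0$. In orthonormal coordinates
$R=\{\pm\varepsilon_i,\ \pm\varepsilon_i\pm\varepsilon_j\}$ is then of type $B_l$, the real
roots form the sets $R+\Z\delta$ and $\pm2\varepsilon_i+(2\Z+1)\delta$, and $\Lo$ restricts
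to the spin weight $\frac12\sum\varepsilon_i$. In all types (3) follows from (2), since the
product of the reflections in $\alpha_{\beta,k}$ and $\beta$ is $\tau_{\pm k\beta}$.

Define the \emph{height} of $\lambda\in\h^*$ by
\[
\htt\lambda:=\tfrac12\sum_{\beta\in R_+}\lambda(\beta^\vee).
\]
This is the usual height on $Q_0$, but note that $\htt\delta=0$. By Proposition
\ref{facts}(2), the height of a real root is a nonzero integer.

Let $E\in\m_0$ be the principal nilpotent element given by the sum of the simple root
vectors, and let $\mathcal{F}^{(p)}$ be the kernel of $E^p$ on the zero weight space of
$\m_n$. The multiset $\ex_n$ of \emph{generalized exponents} of $\m_n$ contains each
$p\geq0$ with multiplicity $\dim\mathcal{F}^{(p+1)}/\mathcal{F}^{(p)}$. The next lemma goes
back to Kostant \cite{Kos}; see also \cite{Ion}.

\begin{lemma}\label{exps}
Let $c_n(p)$ be the number of weights of $\m_n$ of height $p$, counted with multiplicity.
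Then
\begin{equation}\label{tele}
\prod_{p\in\ex_n}(1-t^{p+1}q^n)=(1-tq^n)^{c_n(0)}
\prod_{p\geq1}\left(\frac{1-t^{p+1}q^n}{1-t^pq^n}\right)^{c_n(p)}.
\end{equation}
\end{lemma}

\begin{proof}
The elements $E$ and $H=\sum_{\beta\in R_+}\beta^\vee$ belong to an $\mathfrak{sl}_2$-triple,
and the $2p$-eigenspace of $H$ on $\m_n$ has dimension $c_n(p)$. Nonzero weights of $\m_n$
have nonzero height, so $\ker H$ is the zero weight space. By $\mathfrak{sl}_2$-theory, $E^p$
maps it onto the $2p$-eigenspace. Hence $\dim\mathcal{F}^{(p)}=c_n(0)-c_n(p)$, and $p$ occurs
$c_n(p)-c_n(p+1)$ times in $\ex_n$. This is also the exponent of $1-t^{p+1}q^n$ on the right
of \eqref{tele}.
\end{proof}

Let $\chi=\sum_\lambda m_\lambda e^\lambda$ be the character of $L(\Lo)$, and put $D:=D(1)$.
The Weyl-Kac formula \cite[Theorem 10.4]{Kac} reads
\begin{equation}\label{WK}
J:=\sum_{w\in W}\epsilon(w)\,e^{w(\Lo+\rho)}=e^\rho D\,\chi .
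\end{equation}
By definition, $K_{\Lo\mu}(t)$ is the coefficient of $e^{\mu+\rho}$ in $J/D(t)$. Writing $\ct$
for the part of a series that is supported on $\Z\delta$, we therefore have
\begin{equation}\label{act}
a(t,q)=\ct\bigl(e^{-\Lo}\chi\,D/D(t)\bigr).
\end{equation}
A $W$-orbit contains at most one dominant weight, and a strictly dominant weight has trivial
stabilizer \cite[Proposition 3.12]{Kac}. Since $D(0)=1$ and every $\Lo+\rho-n\delta$ is strictly
dominant, it follows that
\begin{equation}\label{zero}
a(0,q)=\ct(e^{-\Lo-\rho}J)=1 .
\end{equation}

\begin{theorem}[{Sharma-Viswanath \cite[Theorem 2]{SV}}]\label{main}
For every twisted affine algebra $\g$, and every untwisted simply-laced one,
\[
a(t,q)=\prod_{n\geq1}\ \prod_{p\in\ex_n}(1-t^{p+1}q^n)^{-1}.
\]
\end{theorem}

\begin{remark}
For $r=1$ every $\m_n$ is the adjoint module, and the statement is Theorem \ref{ade}. For
$r>1$ the multisets $\ex_n$ are tabulated in \cite{SV}. The proof below does not need their
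values.
\end{remark}

\begin{remark}
As $|\ex_n|=c_n(0)=\mult n\delta$, setting $t=1$ gives the classical formula for $a(1,q)$.
That formula is not used in the proof either.
\end{remark}

\subsection{A constant term identity}
The implication used in \cite{Vis,SV} can now be run backwards. Put
\[
\hat\mu:=\prod_{\alpha\in\Delta_+\text{ real}}\frac{1-e^{-\alpha}}{1-te^{-\alpha}},
\qquad
\Theta:=\sum_{\eta\in Q_0}e^{\tau_\eta\Lo-\Lo}.
\]

\begin{corollary}
$\displaystyle\ct(\hat\mu\,\Theta)=\prod_{n\geq1}\prod_{p\in\ex_n}
\frac{1-tq^n}{1-t^{p+1}q^n}$.
\end{corollary}

\begin{proof}
Each element of $\Lo+Q$ is uniquely of the form $\tau_\eta\Lo-n\delta$ with $\eta\in Q_0$ and
$n\in\Z$. So $e^{-\Lo}\chi=a(1,q)\,\Theta$, by the $W$-invariance of $\chi$. Insert this in
\eqref{act}, take the factors belonging to imaginary roots outside $\ct$, and apply Theorem
\ref{main} to both $a(t,q)$ and $a(1,q)$.
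\end{proof}

This is the equal parameter case of Cherednik's identity, together with its $A_{2l}^{(2)}$
counterpart from \cite{SV}. Unequal parameters are not considered here.

\section{Proof of Theorem \ref{main}}\label{proof}

Up to a factor $e^\lambda$, the series below are formal power series over $\Z[t^{\pm1}]$ in the
$e^{-\alpha_i}$, where the $\alpha_i$ are the simple roots of $\g$. The group $W$ acts termwise
on formal sums of exponentials and fixes $t$. When one of our products is expanded, each
exponential receives finitely many contributions, so $w\in W$ may be applied factor by factor.

\subsection{A deformation of the Weyl-Kac numerator}
For a root $\alpha$, put $s(\alpha):=1$ if $\htt\alpha\geq0$ and $s(\alpha):=-1$ otherwise. Thus
$s(-\alpha)=-s(\alpha)$ for real $\alpha$. For $w\in W$ define
\[
\Pi_w:=\prod_{\alpha\in\Delta_+}\bigl(1-t^{s(w^{-1}\alpha)}e^{-\alpha}\bigr),
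\qquad
\chi_w:=\sum_\lambda m_\lambda\,t^{2\htt(w^{-1}\lambda)}e^\lambda ,
\]
and let $G:=e^\rho\,\Pi_1\chi_1$, the subscript being the identity of $W$. At $t=1$ the series
$G$ becomes $J$. For general $t$ it retains the translation symmetry of $J$.

\begin{lemma}\label{sym}\
\begin{enumerate}
\item $\epsilon(w)\,wG=t^{\ell(w)}e^\rho\,\Pi_w\chi_w$ for all $w\in W_0$.
\item $\epsilon(\tau_\eta)\,\tau_\eta G=G$ for all $\eta\in Q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in W$. Since $m_{w\lambda}=m_\lambda$, we have $w\chi_1=\chi_w$. The set
$I(w):=\{\alpha\in\Delta_+:w^{-1}\alpha<0\}$ consists of $\ell(w)$ real roots with sum
$\rho-w\rho$, and $w\Delta_+$ arises from $\Delta_+$ by negating these roots. So $w\Pi_1$ arises
from $\Pi_w$ by replacing, for each $\alpha\in I(w)$, the factor $1-ue^{-\alpha}$, where
$u=t^{s(w^{-1}\alpha)}$, by
\[
1-u^{-1}e^{\alpha}=-u^{-1}e^\alpha\,(1-ue^{-\alpha}).
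\]
Therefore
\begin{equation}\label{wG}
\epsilon(w)\,wG=t^{\kappa(w)}e^\rho\,\Pi_w\chi_w,
\qquad
\kappa(w):=-\sum_{\alpha\in I(w)}s(w^{-1}\alpha).
\end{equation}
If $w\in W_0$, then $w^{-1}I(w)\subset-R_+$, so $\kappa(w)=\ell(w)$. This proves (1).

For (2) we may take $\eta$ dominant for $R_+$, since such elements generate $Q_0$. By Proposition
\ref{facts}(3),
\[
I(\tau_\eta)=\{\alpha_{-\beta,k}:\ \beta\in R_+,\ 1\leq k\leq\eta(\beta^\vee)\}.
\]
These are $2\htt\eta$ roots, all of negative height. As $\tau_\eta$ preserves the heights of
roots, $\kappa(\tau_\eta)=2\htt\eta$ and $\Pi_{\tau_\eta}=\Pi_1$. The weights $\lambda$ of
$L(\Lo)$ have level one, so $\htt(\tau_\eta^{-1}\lambda)=\htt\lambda-\htt\eta$ and
$\chi_{\tau_\eta}=t^{-2\htt\eta}\chi_1$. The powers of $t$ in \eqref{wG} thus cancel.
\end{proof}

\begin{proposition}\label{identity}
We have
\begin{equation}\label{key}
\sum_{w\in W_0}t^{\ell(w)}\,\Pi_w\,\chi_w=C\,D\,\chi,
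\end{equation}
where $C\in\Z[t^{\pm1}][[q]]$ is given by
\begin{equation}\label{C}
C=\prod_{\alpha\in\Delta_+}
\frac{1-t^{\htt\alpha+s(\alpha)}\,q^{\alpha(d)}}{1-t^{\htt\alpha}\,q^{\alpha(d)}} .
\end{equation}
\end{proposition}

\begin{proof}
Put $S:=\sum_{w\in W_0}\epsilon(w)\,wG$. By Lemma \ref{sym}(1), $S$ is $e^\rho$ times the left side
of \eqref{key}, so its exponents lie below $\Lo+\rho$ in the dominance order. By Lemma
\ref{sym}(2) and the normality of the translation subgroup, $S$ is anti-invariant under all of $W$.

Take a $W$-orbit in the support of $S$, and a maximal element $\mu$ of it. Then $\mu$ is dominant,
and anti-invariance forces it to be strictly dominant. So $\mu-\rho$ is a dominant element of
$\Lo+Q$. Every element of $\Lo+Q$ has the form $\tau_\eta(\Lo-n\delta)$, and $\Lo-n\delta$ is
dominant. As an orbit has only one dominant element, $\mu=\Lo+\rho-n\delta$, necessarily with
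$n\geq0$. Hence $S=CJ$ for some $C\in\Z[t^{\pm1}][[q]]$, and \eqref{WK} gives \eqref{key}.

To find $C$, multiply \eqref{key} by $e^{-\Lo}$. Each of $\Pi_w$, $D$, $e^{-\Lo}\chi_w$,
$e^{-\Lo}\chi$ has finitely many terms in each power of $q$. So we may apply the ring homomorphism
\[
\phi:\Z[t^{\pm1}][Q_0][[q]]\longrightarrow\Z[t^{\pm1}][[q]],
\qquad e^{-\beta}\mapsto t^{\htt\beta}\quad(\beta\in Q_0),
\]
which fixes $t$ and $q$. If $w\neq1$, some simple root $\beta$ of $R$ has $w^{-1}\beta<0$. Then
$\Pi_w$ has the factor $1-t^{-1}e^{-\beta}$, and $\phi(\Pi_w)=0$. What remains is
\[
\phi(\Pi_1)\sum_\lambda m_\lambda\,t^{\htt\Lo+\htt\lambda}q^{-\lambda(d)}
=C\,\phi(D)\sum_\lambda m_\lambda\,t^{\htt\Lo-\htt\lambda}q^{-\lambda(d)} .
\]
The longest element of $W_0$ preserves $m_\lambda$ and $\lambda(d)$ and negates $\htt\lambda$. So
the two sums are equal, and they are nonzero. Cancelling them gives $C=\phi(\Pi_1)/\phi(D)$, which
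is \eqref{C}.
\end{proof}

\subsection{A bound on degrees}
Let $\nu:=|R_+|$.

\begin{lemma}\label{degree}
No power of $t$ higher than $t^\nu$ occurs in $C\,a(t,q)$.
\end{lemma}

\begin{proof}
By \eqref{act} and \eqref{key},
\[
C\,a(t,q)=\sum_{w\in W_0}t^{\ell(w)}\ct\bigl(e^{-\Lo}\chi_w\,\Pi_w/D(t)\bigr).
\]
Fix $w\in W_0$. After cancelling common factors,
\begin{equation}\label{quot}
\chi_w\,\frac{\Pi_w}{D(t)}=\chi_w
\prod_{\substack{\alpha\in\Delta_+\\ \htt(w^{-1}\alpha)<0}}
\frac{1-t^{-1}e^{-\alpha}}{1-te^{-\alpha}} .
\end{equation}
Call a monomial $t^ke^\lambda$ \emph{small} if $k\leq2\htt(w^{-1}\lambda)$. Products of small
monomials are small. The monomials of $\chi_w$ are small by definition, and $t^{\pm1}e^{-\alpha}$ is
small whenever $\htt(w^{-1}\alpha)\leq-1$. So every monomial of \eqref{quot} is small. In
particular, the coefficient of $e^{\Lo-n\delta}$ in \eqref{quot} has degree in $t$ at most
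\[
2\htt(w^{-1}\Lo)=\sum_{\beta\in R_+}\Lo\bigl((w\beta)^\vee\bigr).
\]
Exactly $\ell(w)$ of the roots $w\beta$ are negative. By Proposition \ref{facts}(4), these
contribute at most $0$ each, and the others at most $1$ each. The sum is therefore at most
$\nu-\ell(w)$.
\end{proof}

\subsection{End of the proof}
Put $F:=\prod_{n\geq1}\prod_{p\in\ex_n}(1-t^{p+1}q^n)$. We work in $\Z((t^{-1}))[[q]]$, and
consider its subring $\mathcal{B}:=\Z[[t^{-1},q]]$. Sort the factors of \eqref{C} according to
$p=\htt\alpha$ and $n=\alpha(d)$.
\begin{itemize}
\item The $\nu$ factors with $n=0$ have $p\geq1$. Each equals $t\,(1-t^{-p-1})/(1-t^{-p})$, which
is $t$ times a unit of $\mathcal{B}$.
\item The factors with $n\geq1$ and $p<0$ are $(1-t^{p-1}q^n)/(1-t^pq^n)$. Their product is a unit
of $\mathcal{B}$.
\item By Proposition \ref{facts}(1) and \eqref{tele}, the factors with $n\geq1$ and $p\geq0$
multiply to $F\prod_{n\geq1}(1-q^n)^{-c_n(0)}$, which is $F$ times a unit of $\mathcal{B}$.
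\end{itemize}
Thus $C=t^\nu FU$ with $U$ a unit of $\mathcal{B}$. Lemma \ref{degree} says that
$C\,a(t,q)\in t^\nu\mathcal{B}$, so $F\,a(t,q)\in\mathcal{B}$. But $F$ and $a(t,q)$ both lie in
$\Z[t][[q]]$. Hence
\[
F\,a(t,q)\ \in\ \Z[[t^{-1},q]]\cap\Z[t][[q]]=\Z[[q]],
\]
that is, $F\,a(t,q)$ does not depend on $t$. At $t=0$ we have $F=1$, and $a(0,q)=1$ by
\eqref{zero}. Therefore $F\,a(t,q)=1$, which is Theorem \ref{main}. \qed

\end{document}
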